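\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}

\title{$K_{1,2,2,2}$ has no $n$-fold planar cover for $n<28$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negami's conjecture of 1988 asserts that the connected graphs with a finite planar cover are exactly those that embed in the projective plane. It reduces to the claim that $K_{1,2,2,2}$ has no finite planar cover, and Annor, Nikolayevsky and Payne excluded all fold numbers below $14$. We show that a suitably chosen planar cover of this graph would contain eight semi-covers of a special kind, and we bound from below the share of the cover that each of them occupies. It follows that $K_{1,2,2,2}$ has no planar cover of fold number less than $28$. The conjecture itself remains open.
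\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and, apart from the frames defined in Section~\ref{s:cores}, simple. A \emph{cover} of a graph $K$ is a graph $G$ with a surjection $\pi\colon V(G)\to V(K)$ that restricts to a bijection between the neighbourhoods of $v$ and $\pi(v)$ for every $v$. Over a connected graph all fibres of $\pi$ have the same size $n$, called the \emph{fold number}. The cover is \emph{planar} if $G$ is planar.

\begin{conjecture}[Negami \cite{N1}]\label{c:negami}
A connected graph admits a finite planar cover precisely when it can be embedded in the projective plane.
\end{conjecture}

An embedding in the projective plane lifts to a $2$-fold cover on the sphere, so only one direction is in question. Work of Archdeacon \cite{A}, Fellows \cite{F}, Hlin\v{e}n\'y \cite{H1,H2} and Negami \cite{N2} reduces it to showing that $K_{1,2,2,2}$, the cone over the octahedron, has no finite planar cover; see the survey \cite{H3}. Archdeacon and Richter \cite{AR} proved that every planar cover of a non-planar graph has even fold number. Annor, Nikolayevsky and Payne \cite{ANP} proved that a planar cover of $K_{1,2,2,2}$ has fold number at least $14$, improving a bound of $12$ which they attribute to Takahashi. To our knowledge this has remained the best bound. We double it.

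\begin{theorem}\label{t:main}
For $n<28$, no $n$-fold cover of $K_{1,2,2,2}$ is planar.
\end{theorem}

The reduction to $K_{1,2,2,2}$ uses minors and $Y\Delta$-transformations, neither of which increases the fold number \cite{H3}. Hence we obtain the following.

\begin{corollary}
A connected graph with a planar cover of fold number less than $28$ embeds in the projective plane.
\end{corollary}

We do not prove Conjecture~\ref{c:negami}. Recent progress on it has concerned covers with additional structure. A minimal planar cover of $K_{1,2,2,2}$ is $4$-connected, and certain local patterns are excluded \cite{ANP2}. The conjecture also holds for rotation compatible covers \cite{N3,KST}.

Our proof builds on \cite{ANP}, which uses Archdeacon's beads and necklaces \cite{A} and Hlin\v{e}n\'y's semi-covers \cite{H2}. The \emph{cores} below are a version of the semi-covers of \cite{ANP}. From that paper we also take the removal of long facial cycles, the trapezium, the removal of triangles supported on a string, the argument behind Lemma~\ref{l:first}, and the idea of counting over the four pairs of opposite faces of the octahedron. The main new ingredients are the existence of two cores for each such pair, an inequality for the faces of a core, and a count of the legs that meet at a bead.

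Section~\ref{s:prel} collects preliminaries, and Section~\ref{s:cover} fixes a cover. In Section~\ref{s:cores} we find eight cores in it. Sections~\ref{s:faces} and~\ref{s:beads} study the faces and the beads of an arbitrary core, and Section~\ref{s:small} excludes small cores. In Section~\ref{s:proof} we share the vertices of the cover among the eight cores and deduce Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:prel}

From now on $K=K_{1,2,2,2}$. As in \cite{ANP}, its vertex of degree $6$ is labelled $0$ and the others $\pm1,\pm2,\pm3$, with $i$ and $-i$ non-adjacent. A vertex of a cover carries the label of its image. We always have $\{i,j,k\}=\{1,2,3\}$.

The preimage of a triangle of $K$ is a disjoint union of cycles. Such a cycle is \emph{short} if it has length $3$ and \emph{long} otherwise. It is \emph{octahedral} if it avoids the label $0$. The eight triangles of $K-0$ form four pairs $\{T,-T\}$, and the pair containing the image of an octahedral cycle is its \emph{type}. Distinct cycles of the same type are disjoint.

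The following is a special case of a lemma of Archdeacon \cite{A}; see also \cite[Lemma~1]{ANP}.

\begin{lemma}\label{l:short}
In a connected cover of $K$ drawn on the sphere, every short cycle covering a triangle bounds a face.
\end{lemma}

\begin{remark}\label{r:three}
A vertex with non-zero label lies on one octahedral cycle of each type. Only three of the five angles at this vertex avoid its edge to $0$. So at most three of these four cycles bound faces, and at most three are short.
\end{remark}

Consider finitely many points on the circle $\mathbb R/N\mathbb Z$, where $N$ is a positive integer and coincident points come in a prescribed order. Suppose they are partitioned into non-crossing blocks. The \emph{winding} $w(\beta)$ of a block $\beta$ is the sum of the fractional parts of the forward distances between its cyclically consecutive points. It is an integer.

\begin{lemma}\label{l:wind}
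If all windings are positive, then $N\ge 1+\sum_\beta(w(\beta)-1)$.
\end{lemma}

\begin{proof}
This is clear if there is at most one block. Otherwise some block $\beta$ consists of consecutive points, and these span an arc of length greater than $w(\beta)-1$. Delete $\beta$ and shorten this arc by $w(\beta)-1$. The other windings do not change, and we conclude by induction.
\end{proof}

\section{Choosing the cover}\label{s:cover}

Suppose that $K$ has a planar cover, and let $n$ be the least fold number of one. Every planar $n$-fold cover is connected. Let $G$ be one with the greatest number of short octahedral cycles, drawn on the sphere. The next lemma is a variant of \cite[Lemma~3]{ANP}.

\begin{lemma}\label{l:nolong}
No long octahedral cycle of $G$ bounds a face.
\end{lemma}

\begin{proof}
Suppose that $a_1b_1c_1\dots a_mb_mc_m$, with $m\ge2$, covers the triangle $(a,b,c)$ and bounds a face. Replace every edge $c_ra_{r+1}$ by an edge $c_ra_r$ drawn in this face. We get a planar $n$-fold cover $G'$ with $m$ new short octahedral cycles. The only ones that can be lost are triangles labelled $(c,a,-b)$ on the removed edges. By the choice of $G$, every removed edge lies on such a triangle $c_ra_{r+1}d_r$, and $G'$ is as good a choice as $G$. By symmetry, every edge $a_rb_r$ lies on a triangle labelled $(a,b,-c)$.

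In $G'$ the long cycle $a_1c_1d_1\dots a_mc_md_m$ bounds a face. By the same reasoning, every edge $d_ra_{r+1}$ lies on a triangle labelled $(a,-b,-c)$. Now all four octahedral cycles of $G'$ through $a_2$ bound faces, contrary to Remark~\ref{r:three}.
\end{proof}

\section{Eight cores}\label{s:cores}

\begin{definition}\label{d:core}
Let $S$ be a plane graph labelled by the vertices of $K$, so that the neighbours of a vertex labelled $x$ have distinct labels, all adjacent to $x$. We call $S$ a \emph{core} if the following hold after the labels are changed by a suitable automorphism of $K$.
\begin{enumerate}
\item The vertices labelled $0,-1,-2,-3$ induce a connected cover $H$ of $K_4$, and all other vertices lie in internal faces of $H$.
\item Every vertex not on the external face of $H$ has the same degree as its label has in $K$.
\item Every octahedral cycle of $S$ is short, and those labelled $(1,2,3)$ or $(-1,-2,-3)$ bound internal faces.
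\end{enumerate}
\end{definition}

The \emph{type} of a core is the type, in the original labelling, of the two kinds of triangles named in (c). Every vertex of the core with non-zero label lies on one of them. A \emph{core of $G$} is a core formed by a subgraph $H$ of $G$ and the part of $G$ lying in all faces of $H$ but one, which is taken as the external face.

When discussing a single core we use the labelling of Definition~\ref{d:core}. A triangle $(1,2,3)$ is called a \emph{spider}. The nine edges joining it to $H$ are its \emph{legs}; those at the vertex $k$ go to vertices labelled $0,-i,-j$.

Contract every triangle $(-1,-2,-3)$ of $H$ to a \emph{white} vertex, and call the vertices labelled $0$ \emph{black}. The resulting plane cubic bipartite multigraph $B$ is the \emph{frame}. An edge of $B$ coming from an edge $(0,-i)$ gets \emph{colour} $i$, and we identify it with its vertex $-i$. This is a proper edge colouring, so $B$ is $2$-connected. Thus legs end at black vertices and at edges of $B$, and we call these \emph{places}. A face of $B$ with $m$ black vertices has $3m$ places on its boundary, in the pattern black, edge, edge, and so on. Distances along the boundary are counted in steps between consecutive places.

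\begin{lemma}\label{l:disc}
Let $C$ be a cycle of a core that covers $(0,-i,-j)$ and has no other such cycle inside it. If $C$ has length $3m$ and surrounds $t$ spiders, then $m\ge2t+1$.
\end{lemma}

\begin{proof}
The vertices inside $C$ have labels $i,j,k,-k$ and full degree. The lifts of $(i,j,k)$ and $(i,j,-k)$ cannot cross $C$, so inside $C$ they are triangles. Hence these vertices induce $t$ copies of $K_4$ minus an edge. Each copy is joined to $C$ by ten edges. In cyclic order they form four groups, coming from $i$, from one of $\pm k$, from $j$, and from the other of $\pm k$.

Number the vertices of $C$ consecutively so that $0,-i,-j$ have residues $0,1,2$ modulo $3$. For one copy, add up the forward differences, reduced modulo $3$, between cyclically consecutive ends of the ten edges. The groups from $\pm k$ contribute at least $2$ each and the others at least $1$ each. A total of $6$ would force the group from $i$ to read $2,0$, the next group to read $0,1,2$, and the group from $j$ to start with $2$. This is impossible, so the total is at least $9$. After scaling by $1/3$, Lemma~\ref{l:wind} gives $m\ge1+2t$.
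\end{proof}

\begin{proposition}\label{p:eight}
For each of the four types, $G$ has two disjoint cores of that type.
\end{proposition}

\begin{proof}
First, each open disc bounded by a long octahedral cycle contains a core of $G$. Choose within it a minimal such disc $U$, and relabel so that its boundary $Z$ covers $(1,2,3)$. The cycle $Z$ has no chords and does not bound a face, by Lemma~\ref{l:nolong}. So $U$ contains a vertex, and hence a component of the lift of the $K_4$ on $0,-1,-2,-3$. Let $H$ be an innermost such component, with the face containing $Z$ taken as external. By the minimality of $U$ and Lemma~\ref{l:short}, $H$ and the contents of its internal faces form a core. It has the same type as $Z$.

Second, every core of $G$ meets a long cycle of each of the three other types. These types are represented by the triangles $(k,-i,-j)$. Take an innermost cycle $C$ of $H$ covering $(0,-i,-j)$, with $m$ and $t$ as in Lemma~\ref{l:disc}. Suppose that each edge $(-i,-j)$ of $C$ lies on a short cycle labelled $(k,-i,-j)$. It also lies on one labelled $(-k,-i,-j)$, and these two triangles are faces on opposite sides of it. So each of the $m$ vertices $-i$ of $C$ has exactly one neighbour labelled $\pm k$ inside $C$. There are $2t$ such vertices inside $C$, and each has exactly one neighbour $-i$, which lies on $C$. Thus $m=2t$, contrary to Lemma~\ref{l:disc}.

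By Remark~\ref{r:three} there is a long octahedral cycle, so by the above there is one of every type. Fix a type $P$ and a long cycle of this type. On each side of it choose a minimal open disc bounded by a long cycle of type $P$, and a core of $G$ in that disc. If the core had another type, it would meet a long cycle of type $P$. That cycle would lie inside the disc, contradicting minimality.
\end{proof}

\section{The faces of a core}\label{s:faces}

In this section and the next two, cores need not lie in $G$, and faces and edges are those of the frame. For an internal face $F$, let $m(F)$ be its number of black vertices, $t(F)$ its number of spiders, and
\[
d(F)=m(F)-1-2t(F).
\]
The face is \emph{empty} if $t(F)=0$ and \emph{filled} otherwise.

The legs in $F$ are cyclically ordered along its boundary. Legs of different spiders do not interlace, and the three legs at one vertex are consecutive among those of its spider. A \emph{run} is a maximal sequence of consecutive legs of one spider, either on the whole boundary or on a given arc of it. Two consecutive legs of different spiders form a \emph{switch}. A filled face has at most $2(t(F)-1)$ switches.

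\begin{lemma}\label{l:runs}
\leavevmode
\begin{enumerate}
\item Within a run, no place carries three legs, and no two consecutive places carry two legs each. If a run has a leg at an edge of colour $k$, two legs at the next place, which is an edge, and a leg at the following black vertex, then this last leg comes from the vertex $k$.
\item A run of nine legs spans at least $5$ steps. If it spans exactly $5$, then in one direction its places read $0,k,j,0,i,k$, where $0$ stands for a black vertex and edges are named by their colours. They carry $2,1,2,1,2,1$ legs, and those at the first place come from $i$ and $j$.
\item If $t(F)=1,2,3$, then $m(F)\ge3,4,6$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If two consecutive legs end at one place, then the first is the last leg of its vertex and the second is the first leg of another vertex. The three legs of a vertex end at different places, which gives the first statement. In the second statement, one of the two legs at the middle edge comes from $k$. It is not the first of them, since $k$ is not adjacent to $-k$.

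(b) There are nine gaps between cyclically consecutive legs of a spider. Call the six gaps between legs of the same vertex \emph{proper}. Each has length at least $1$, and a run of nine legs covers all gaps but one. So its span is at least $5$. In the case of equality it occupies six places, which in cyclic order carry two legs and one leg alternately. Two opposite places among them are black, so one of these carries a single leg, say from $k$. This forces the cyclic sequence $0,k,j,0,i,k$. Two edges of colour $k$ cannot meet, so the omitted gap is next to the black vertex with two legs.

(c) If $t=1$ and $m\le 2$, the last argument produces two edges of colour $k$ at one vertex.

Suppose next that a gap of a spider $\sigma$ contains exactly one other spider. The gap has length at least $5$. If its length is $5$, then by (b) the spider $\sigma$ has a leg from $k$ at one end and a leg to $-k$ at the other, so the gap is not proper. Each such gap therefore adds at least $5$ to the bound $3m\ge6$. This settles $t=2$, and also $t=3$ when one spider separates the other two.

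Otherwise there are three runs of nine legs. If $3m\le15$, they have span $5$ and share their ends. Two of them then put four legs on one black vertex, which is impossible.
\end{proof}

Identify the colours $1,2,3$ with the non-zero elements of $\mathbb Z_2^2$. The \emph{class} of a face is the sum of the colours of the edges crossed on a path to it from the external face. This does not depend on the path, and the three faces at a vertex have different classes. We use the following terms.
\begin{itemize}
\item A face of class $k\ne0$ is a \emph{$k$-face}, and such faces and their spiders are \emph{coloured}. An internal face of class $0$ is a \emph{hole}.
\item An edge on a face of class $0$ is a \emph{rim edge}, and any other edge is a \emph{spoke}. The rim edges of a $k$-face are exactly its edges of colour $k$.
\item A vertex on three coloured faces is a \emph{triple vertex}.
\end{itemize}

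\begin{lemma}\label{l:trap}
For a spider in a $k$-face, the vertices $k$ and $i$ have a common neighbour $-j$, and the vertices $k$ and $j$ have a common neighbour $-i$.
\end{lemma}

\begin{proof}
A path to the face from the external face crosses an odd number of edges with colours in $\{k,i\}$. So the face lies inside a cycle of $H$ covering $(0,-k,-i)$. The lift of $(k,i,-j)$ through the spider cannot cross this cycle. It therefore closes up, and is short. The other statement is symmetric.
\end{proof}

This is the trapezium of \cite{ANP}. We call $k$ the \emph{apex} of the spider, $i$ and $j$ its \emph{side vertices}, and the two common neighbours its \emph{tips}. The tips are spokes, and every spoke is a tip of exactly one spider. The path from tip to tip through the apex is the \emph{chord} of the spider. On its \emph{narrow side} lies the leg from the apex to a black vertex. On its \emph{wide side} lie the other four legs: first two from one side vertex, then two from the other. Each of these pairs goes to a black vertex and a rim edge, in some order.

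The chords in a coloured face $F$ divide it into $t(F)+1$ \emph{regions}. In a region, each chord whose wide side faces the region gives a \emph{block} of five points on the boundary of the region, namely the chord and the ends of the four legs. Blocks do not cross.

\begin{lemma}\label{l:region}
A region with $r$ blocks has at least $r+1$ black vertices. Consequently $d(F)\ge0$ for every coloured face $F$. If $F$ is filled, $d(F)=0$, and a rim edge of $F$ receives no leg from $F$, then its black end receives one.
\end{lemma}

\begin{proof}
Let $F$ be a filled $k$-face. A region with $r=0$ faces a narrow side, so it has a black vertex with a leg. Let $r\ge1$. Every rim edge of the region has its black end in the region, and each black vertex is on at most one rim edge of $F$. Call a black vertex \emph{used} if it or its rim edge carries a point of a block. We show that at least $r+1$ are used.

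Each place takes at most one leg from a vertex $i$ and one from a vertex $j$. So if at most $r$ black vertices are used, then exactly $r$ are, each has a rim edge, and all these places carry two points. The legs of the blocks then form $r$ groups of four, each with two legs at a black vertex and two at its rim edge. The chords lie between the groups. Some block consists of five consecutive points, so two of its legs come directly before or directly after its chord. These two legs end at the same place. But they come from the same side vertex, a contradiction.

Summing over the regions gives $m(F)\ge t(F)+(t(F)+1)$. If equality holds, then a region with $r=0$ has just one black vertex, and in the other regions all black vertices are used. This gives the last statement.
\end{proof}

\begin{remark}\label{r:word}
In particular, the wide side of a chord has at least two black vertices. The proof uses only the shape of the spiders and the fact that consecutive edges have different colours, so it applies to any cyclic sequence of places with this property.
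\end{remark}

We use the following parameters of a core.
\begin{itemize}
\item It has $h$ black vertices and $s$ spiders, and $p=h-s$.
\item The external face has $m_0$ black vertices. There are $\lambda_0$ legs ending at these, and $\lambda$ legs ending at its edges.
\item There are $f$ holes, with $M$ black vertices and $s_0$ spiders in total. There are $s_1=s-s_0$ coloured spiders.
\item There are $I$ black triple vertices, and hence $I$ white ones. We put $u=s_0+I$.
\item $\Delta$ is the sum of $d(F)$ over all internal faces, and $D$ is the sum over the coloured faces.
\end{itemize}

\begin{lemma}\label{l:count}
Every core has $p\ge1$ and satisfies
\begin{gather}
2p=m_0+1+\Delta,\qquad \lambda=4m_0-6p,\qquad \lambda_0=3m_0-3p,\label{e:1}\\
p=2+\tfrac12\lambda+2\Delta,\label{e:2}\\
h=m_0+M+I=2(p+u),\qquad s_1=p+u+I,\qquad h+s=3p+4u,\label{e:3}\\
f=1+I+D.\label{e:4}
\end{gather}
\end{lemma}

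\begin{proof}
There are $h+1$ internal faces, and their values of $m$ add up to $3h-m_0$. This gives the first equation. Each of the nine kinds of legs occurs $s$ times, so it is missing at exactly $p$ places, all on the external face. This gives the rest of \eqref{e:1}, and \eqref{e:2} follows. If $p=0$, the core is a plane cover of $K$ without long octahedral cycles, contrary to Remark~\ref{r:three}.

Faces of class $0$ are vertex-disjoint, so $h=m_0+M+I$, and there are $3h-2(m_0+M)=h+2I$ spokes. This number equals $2s_1$, and \eqref{e:3} follows. Finally, $\Delta=D+M-f-2s_0$ by definition, while $\Delta=M-I-2s_0-1$ by \eqref{e:1} and \eqref{e:3}. This gives \eqref{e:4}.
\end{proof}

\section{Beads, switches and knots}\label{s:beads}

By Lemma~\ref{l:count}, $m_0\ge\frac32p>1$. So every face with two edges is internal, and no two such faces meet. We call them \emph{beads}. A bead is empty. It is \emph{outer} if it has an edge on the external face, and \emph{interior} otherwise. An edge of a bead which is not on the external face receives both its legs from the face on its other side.

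Some vertex of the external face lies on no bead. Otherwise $B$ is a cyclic chain of beads, and its one other internal face is coloured and has $m$ tips, contrary to Lemma~\ref{l:region}. Let $a\ge1$ be the number of black vertices on the external face that lie on no bead. There are also $a$ such white vertices.

The vertices on no bead are joined by \emph{strings}. A string is an edge, or a chain of beads with the edges that connect them to each other and to its two ends. Its ends are one black and one white vertex, and its edges outside the beads all have the same colour, the colour of the string. The $2a$ strings on the external face are \emph{outer} and the others are \emph{inner}. The internal face along an outer string of colour $k$ is a $k$-face.

\begin{lemma}\label{l:support}
Suppose that a spider in a $k$-face $F$ has all its legs on a string of colour $k$. This is the case, in particular, if $F$ is bounded by such a string, carrying a bead, and a single further edge.
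\begin{enumerate}
\item There are consecutive places $z_0,c_0,x_1,z_1,c_1,x_2,z_2,c_2$ on the string, with $z_0,z_1,z_2$ black, and a spider $\sigma$ in $F$ with tips $x_1,x_2$ and all its legs at these places, such that no other spider in $F$ has a leg strictly between $z_0$ and $c_2$.
\item If the face on the other side of the string is internal, it contains at least four spiders.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is bounded by the string and one edge, then its $m(F)-1$ bead edges are tips. By Lemma~\ref{l:region} the further edge is not a tip, so all legs in $F$ end on the string.

(a) Let $\sigma$ be innermost among the spiders with all legs on the string. Every bead edge within its span is one of its tips, so its tips $x_1,x_2$ lie on consecutive beads. By Remark~\ref{r:word} the arc between them is the narrow side. The four wide legs end at $z_2,c_2,z_0,c_0$, respecting this order. Since each side vertex needs a black vertex and a rim edge, $c_2$ and $z_0$ are both used, while $z_2$ and $c_0$ receive at most one leg each. This proves (a).

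(b) The other face supplies at least one leg to $c_0$. It supplies at least two legs to each of the next five places on its side, and those at $z_1$ come from $i$ and $j$. By Lemma~\ref{l:runs}(a), if it has at most two switches along these six places, then one lies between the legs at $z_1$ and the other between the legs at the second bead. But then the first run has a leg from $k$ at $z_1$, again by Lemma~\ref{l:runs}(a). So there are at least four runs. If two of them belonged to one spider, some spider would have all its legs in one run between them. That run would span all six places and violate Lemma~\ref{l:runs}(a).
\end{proof}

A core is \emph{reduced} if no spider has all its legs on an outer string, and every empty internal face is a bead or has $m=3$.

\begin{lemma}\label{l:reduce}
From every core one can obtain a reduced core by deleting vertices and changing edges at black vertices.
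\end{lemma}

\begin{proof}
If a spider has all its legs on an outer string, take $\sigma$ as in Lemma~\ref{l:support}(a). Delete $\sigma$ and the part of $H$ strictly between $z_0$ and $c_2$, and join $z_0$ to $c_2$. This gives a core with smaller $h$.

An empty internal face with $m=2$ or $m\ge4$ has two edges of the same colour that are traversed in the same direction along its boundary. Exchange the black ends of the corresponding edges of $H$, drawing the new edges in this face. The face splits into two empty faces. Keep an innermost component of the new graph $H$, together with the spiders in its internal faces. This is a core. Either $h$ has decreased, or the number of empty internal faces has increased, since two empty internal faces are never adjacent. So the process terminates.
\end{proof}

Consider an interior bead, with black vertex $z$ and edges $x,x'$. Let $c$ be the third edge at its white vertex and $c'$ the third edge at $z$. The \emph{zone} of the bead consists of the arcs $c,x,z,c'$ and $c,x',z,c'$ of the two faces beside it. A \emph{knot} at the bead is one of the following two patterns of consecutive legs, in either of these faces, where $\rho$ and $\sigma$ are different spiders. We describe them for the face containing $x$.
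\begin{enumerate}[label=(\roman*)]
\item Two legs of $\sigma$ at $c$, one of $\sigma$ at $x$, one of $\rho$ at $x$, and two of $\rho$ at $z$.
\item A switch, then two legs of $\rho$ at $z$, one of $\rho$ at $c'$, one of $\sigma$ at $c'$, and one of $\sigma$ at the next edge, which is on another bead. Here the initial switch lies in the zone, possibly just before a leg of $\rho$ at $x$.
\end{enumerate}

\begin{lemma}\label{l:switch}
Switches can be assigned to interior beads so that no switch is assigned twice, every bead receives one or two switches from its zone, and a bead receiving only one has a knot. For a knot of kind \textup{(ii)}, its two switches are assigned to this bead and the next.
\end{lemma}

\begin{proof}
Call a switch in the zone an \emph{end switch} if both its legs are at $c$ or both are at $c'$, and a \emph{middle switch} otherwise. Only end switches can lie in two zones. One of the two faces, say the face $F$ containing $x$, has at least two legs at $z$. By Lemma~\ref{l:runs}(a) it has a middle switch between its first leg at $x$ and its last leg at $z$. Assign this switch to the bead. Also assign a second middle switch if there is one, and failing that, an end switch at $c$ if there is one.

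Suppose that neither exists. In the other face $F'$, the legs at $c,x',z$ and the first leg at $c'$, if any, belong to one run. So $F'$ has at most one leg at $c$, and $F$ has at least one. Let $c,x,x'$ have colours $k,j,i$. The legs at $x'$ come from $j$ and $k$.

Suppose that the leg from $k$ comes first. The preceding leg of that spider is also from $k$, so $F'$ has no leg at $c$. Thus $F$ has two legs at $c$. By Lemma~\ref{l:runs}(a) its middle switch lies between the two legs at $x$, and we have a knot of kind (i).

Suppose that the leg from $k$ comes second. The next two legs of that spider are also from $k$. So $F'$ has no leg at $c'$, and its leg at $z$, if any, is from $k$. In $F$, the run after the middle switch has two legs at $z$. This is clear if the switch precedes all legs at $z$. If it does not, then by Lemma~\ref{l:runs}(a) the run before it has exactly one leg at $z$, which is from $k$, and so $F$ has all three legs at $z$.

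Since $F$ has two legs at $c'$, Lemma~\ref{l:runs}(a) now gives an end switch there. Assign it to our bead unless it has already been assigned to the next one. In that case the next bead has only one middle switch, and this does not lie between $c'$ and a bead edge. So we have a knot of kind (ii).
\end{proof}

Fix such an assignment, and let $E$ be the number of beads that receive only one switch. From now on, ``knot'' refers to one chosen knot at each of these beads.

A coloured face is \emph{coherent} if, in one direction along its boundary, all its rim edges are traversed from black to white. If every triple vertex lies on a bead, then all coloured faces are coherent. Indeed, the strings around a $k$-face then alternate between colour $k$ and the other colours, and a bead edge is traversed in the direction opposite to its string.

\begin{lemma}\label{l:knot}
\leavevmode
\begin{enumerate}
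\item A coherent face $F$ contains at most $d(F)$ knots.
\item If a face with $m=4$ and $t=2$ contains a knot, then it is adjacent to only one bead.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a region with $N$ black vertices and $r$ blocks. Put its black vertices at the integer points of $\mathbb R/N\mathbb Z$, each rim edge at distance $\frac13$ after its black end, and each chord at distance $\frac23$ after the preceding black vertex. Write $b,e,\gamma$ for points at black vertices, rim edges and chords. A block reads $\gamma$ followed by two pairs, each $be$ or $eb$. Its winding is at least $2$, since winding $1$ requires $\gamma bbee$.

In a knot, the edge with legs from both $\rho$ and $\sigma$ is a rim edge, and the next edge is a tip of $\sigma$. So the block of $\rho$ reads $\gamma ebbe$, that of $\sigma$ reads $\gamma bebe$ or $\gamma ebbe$, and their last points are consecutive points on this rim edge. In particular, no spider is in two knots. Merge the two blocks. The result reads
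\[
\gamma\,e\,b\,b\,e\,e\,\gamma\,b\,e\,b\qquad\text{or}\qquad \gamma\,e\,b\,b\,e\,e\,\gamma\,e\,b\,b,
\]
and has winding $4$. By Lemma~\ref{l:wind}, $N-r-1$ is at least the number of knots in the region. Now sum over the regions.

(b) Each of the two spiders forms a single run, of span at least $5$, so the knot is of kind (i). Let $c$ and $x$ have colours $k$ and $j$. The vertex $i$ of $\sigma$ has legs at $c$ and $x$, so the run of $\sigma$ starts with its third leg, at a black vertex. The vertex $k$ of $\rho$ has legs at $x$ and $z$, so the run of $\rho$ ends with its third leg, at an edge of colour $i$. By Lemma~\ref{l:runs}(b), $\sigma$ spans at least $5$ steps and $\rho$ at least $6$, and they are at least one step apart at these ends.

Since $3m=12$, equality holds throughout. The places of $\sigma$ read $0,j,i,0,k,j$. The remaining two vertices of $\rho$ fit in only one way, and its places read $j,0,k,j,0,k,i$. The edges with two legs are $c$, $x$ and the two of colour $i$. Of these, only $x$ lies between two edges of the same colour, as a bead edge must.
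\end{proof}

An \emph{extended string} is the arc of an internal face formed by an outer string and the spokes at its two ends.

\begin{lemma}\label{l:master}
If a core is reduced and all its empty internal faces are beads, then
\[
2p\ge7+a+3\Delta-2E.
\]
If equality holds, every run on an extended string contains both tips of its spider.
\end{lemma}

\begin{proof}
Let there be $b_0$ outer and $b_1$ interior beads. There are $h+1-b_0-b_1$ filled faces, and so at most $2(b_0+b_1-p-1)$ switches. The interior beads receive $2b_1-E$ of them.

The $2a$ extended strings contain $b_0+2a$ tips, counted with multiplicity: one for each outer bead and one for each end of an outer string. A run contains at most two tips, so the extended strings carry at least $\frac12(b_0+2a)-2a$ switches. These are distinct from each other and from those in zones, because the arcs in question overlap only in spokes, and no switch lies between two legs at a spoke. Hence
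\[
2b_1-E+\tfrac12b_0-a\le2(b_0+b_1-p-1).
\]
Now substitute $b_0=m_0-a=2p-1-\Delta-a$.
\end{proof}

\section{Small cores}\label{s:small}

All cores in this section are reduced.

\begin{lemma}\label{l:p3}
If $p\le2$, then some hole $F$ has $d(F)<0$, and hence $t(F)\ge2$.
\end{lemma}

\begin{proof}
Otherwise \eqref{e:2} gives $p=2$ and $\Delta=\lambda=0$, so $m_0=\lambda_0=3$ by \eqref{e:1}. All internal faces have $d=0$, so the empty ones are beads. Thus $m_0+a\ge4$ edges of the external face lie on filled faces. None of them has a leg. By Lemma~\ref{l:region}, each gives a leg at its black end, and these legs are distinct. So $\lambda_0\ge4$, a contradiction.
\end{proof}

\begin{lemma}\label{l:ring}
Suppose that $f=1$. Then $s_1\ge6$ if $s_0\in\{1,2\}$, and $s_1\ge5$ if $s_0=3$.
\end{lemma}

\begin{proof}
By \eqref{e:4}, $I=D=0$. So the coloured faces are coherent and contain no knots, and the empty ones are beads. Let the hole be bounded by $2\ell$ strings carrying $\beta$ beads, so that $M=\ell+\beta$. By Lemma~\ref{l:support}(b), no coloured spider has all its legs on one of these strings.

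Every vertex lies on the hole or on the external face. Suppose that some spoke has both ends on the hole and is not a bead edge. An innermost such spoke bounds a coloured face together with a single string of the hole, and Lemma~\ref{l:support} gives a contradiction. So all $2\ell$ ends of the strings are joined by spokes to the external face. Hence the coloured faces along the $2\ell$ strings are distinct, and they are filled.

In each of these faces, the runs along the string belong to different spiders, since otherwise a spider between two of them would have all its legs on the string. The $\beta$ beads receive at least $2\beta-E$ switches, of which at most $2(s_0-1)$ lie in the hole. Therefore
\[
s_1\ge2\ell+2\beta-E-2(s_0-1)=2M-2s_0+2-E.
\]
All knots lie in the hole. Each has a spider with two legs at the black vertex of its bead, so $E\le s_0$, and $E=0$ if $s_0=1$. Lemma~\ref{l:runs}(c) now gives the result unless $s_0=2$, $M=4$ and $E>0$. In that case $\beta=1$ by Lemma~\ref{l:knot}(b), so $s_1\ge2\ell=6$.
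\end{proof}

The next lemma adapts the argument of \cite[Proposition~1]{ANP}.

\begin{lemma}\label{l:first}
Let $z$ be the black end of an outer string, and suppose that the inner string at $z$ carries a bead. Let $c$ be the first edge of the inner string, and let $\sigma$ be the spider with tip $c$, lying in a face $F$. Suppose that its other tip is the first spoke met on following the boundary of $F$ from $z$ along the outer string. Let $v$ be the side vertex of $\sigma$ adjacent to $c$, and let $y$ be its black neighbour. Then:
\begin{enumerate}
\item the part $W$ of $F$ that is cut off by the path $c,v,y$ and contains the edge of the first inner bead contains another spider;
\item $y$ lies on neither of the two strings of $F$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark~\ref{r:word}, $z$ is on the narrow side of $\sigma$. The edge of the first inner bead needs two legs, and $v$ is the only vertex of $\sigma$ that can reach it. This proves (a).

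Suppose that $y$ is the black vertex of the $q$th bead of the inner string, and let $W$ contain $t'$ spiders. These supply at least $2q-1$ legs to the $q$ bead edges, and exactly four each. So $2t'\ge q$. But joining $y$ to $c$ closes the arc into a cyclic sequence of places with $q$ black vertices, and Remark~\ref{r:word} gives $q\ge2t'+1$.

Suppose that $y$ is on the outer string. The other side vertex of $\sigma$ has a leg to a rim edge between its tip and $y$. So a further outer bead lies between that tip and $y$. The spider with a tip on this bead is enclosed by $\sigma$ and has all its legs on the outer string. This is impossible in a reduced core.
\end{proof}

\begin{proposition}\label{p:small}
Every reduced core has $p+u\ge5$. If $p+u=5$, then $u\ge2$.
\end{proposition}

\begin{proof}
Since $p\ge1$, there are two cases to exclude.

\smallskip
\emph{Case 1: $u\le1$ and $p+u\le5$.} Every hole has at most one spider, so it has $d\ge0$ and contains no knot. By \eqref{e:2}, $\Delta\le1$, so all empty internal faces are beads.

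We claim that if $I=1$, the two triple vertices lie on a bead. A coloured face has equally many black and white triple vertices, so the same three faces contain both. Since $K_{3,3}$ is not planar, one of these faces has no edge on the external face. Its $m-1$ rim edges lie on holes, which are empty because $s_0=0$. So it has $t=m-1$, and Lemma~\ref{l:region} gives $m=1$.

Thus all coloured faces are coherent, and $E\le D\le\Delta$ by Lemma~\ref{l:knot}(a). Lemma~\ref{l:master} gives
\begin{equation}\label{e:5}
2p\ge7+a+\Delta.
\end{equation}
If equality holds here, it holds in Lemma~\ref{l:master}, and then the hypothesis on the tips in Lemma~\ref{l:first} is satisfied.

Suppose that $u=1$. Then $p=4$, $a=1$, $\Delta=0$, and equality holds. If $s_0=1$, then $f=1$ and $s_1=5$, contrary to Lemma~\ref{l:ring}. If $I=1$, then only two vertices lie on no bead. So there are two outer strings and one inner string, which carries a bead. This contradicts Lemma~\ref{l:first}(b).

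Suppose that $u=0$. Then the interior beads are exactly the holes, and there are $1+\Delta$ of them. All vertices on no bead lie on the external face. If a face is bounded by one outer and one inner string, the inner string carries a bead, by Lemma~\ref{l:support} and because the core is reduced.

If $a=1$, consider the spider whose tip is the first edge of the inner string. All spokes on this string have the same colour, so the other tip is on an outer bead. It is on the first one, since the core is reduced. This again contradicts Lemma~\ref{l:first}(b).

If $a\ge2$, then at least two inner strings bound faces of the kind just described. So $\Delta=1$, and \eqref{e:5} forces $a=2$, $p=s=5$ and equality. There are two inner strings, each with one bead, and three filled faces. The middle face $F$ is bounded by both inner strings and by two outer strings $L,L'$, and it contains at most three spiders. Its boundary reads
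\[
c,\ x,\ z_1,\ e,\ L',\ c^*,\ x^*,\ z_1^*,\ e^*,\ L,
\]
where $c,x,z_1,e$ and $c^*,x^*,z_1^*,e^*$ are the places on the inner strings.

By Lemma~\ref{l:first}(b), $c$ and $c^*$ are tips of spiders $\sigma$ and $\sigma^*$ in $F$, and these are distinct. Define $v,y$ and $v^*,y^*$ for them as in that lemma. Then $y\in L'$ or $y=z_1^*$, and likewise $y^*\in L$ or $y^*=z_1$. If $y\in L'$, planarity forces $y^*\in L$, and conversely. In that case Lemma~\ref{l:first}(a) gives two further spiders in disjoint parts of $F$, which is too many. So $y=z_1^*$ and $y^*=z_1$. The part of $F$ between the paths $c,v,y$ and $c^*,v^*,y^*$ has no tip available for another spider. Hence $x$ and $x^*$ receive at most two legs in total, although they need four.

\smallskip
\emph{Case 2: $u\in\{2,3\}$ and $p+u\le4$.} By Lemmas~\ref{l:p3} and~\ref{l:runs}(c), some hole $F$ has $(m,t)=(4,2)$ or $(6,3)$. If $f=1$, then $s_1=p+u\le4$, contrary to Lemma~\ref{l:ring}. So $f\ge2$.

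Since $m_0+M+I\le8$ and $m_0\ge2$, the hole $F$ has $(m,t)=(4,2)$ and the other holes are beads. Then $h=8$ and $p+I=2$. From $m_0\ge\frac32p$ we get $m_0+I\ge3$, so there is exactly one other hole. By \eqref{e:2}, $\Delta\le0$, so all empty internal faces are beads.

Let $F$ be bounded by $2\ell$ strings. If $\ell=1$, then the cycle using the colours of the two strings surrounds only $F$ and some beads, and Lemma~\ref{l:disc} gives $m(F)\ge5$. So $\ell\ge2$.

Let $I'\le I\le1$ be the number of black triple vertices on no bead. By Euler's formula there are $a+\ell+I'$ filled coloured faces. They contain $s_1=4+I$ spiders, and so at most $2(4+I-I'-a-\ell)$ switches. The bead that is a hole receives at least one of these. If $I-I'=1$, the bead with the triple vertices receives two, since its zone contains no rim edge and hence no knot. So at most $7-2a-2\ell$ of these switches are assigned to beads adjacent to $F$.

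It follows that $\ell=2$, that $F$ is adjacent to two beads, and that these receive at most one switch from coloured faces. As $F$ has only two switches, one of the two beads has a knot. It is not in $F$, by Lemma~\ref{l:knot}(b). In a coloured face it cannot be of kind (i), because the bead edge on that side is a spoke. It cannot be of kind (ii) either, because then two switches of that face would be assigned to the two beads. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Fix eight cores of $G$ as in Proposition~\ref{p:eight}. For a vertex $v$ with non-zero label, let $\mu(v)$ be the number of them that contain $v$. Such a core contains the octahedral cycle of its own type through $v$, which is short, and the two cores of one type are disjoint. So $\mu(v)$ is at most the number of short octahedral cycles through $v$. In particular $\mu(v)\le3$.

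Replace one of the eight cores by a reduced core $R$, using Lemma~\ref{l:reduce}. The $3(h+s)$ vertices of $R$ with non-zero labels, and the edges between them, still belong to $G$. The \emph{weight} of $R$ is the sum of $1/\mu(v)$ over these vertices. By \eqref{e:3} it equals
\[
3p+4u+\Sigma,\qquad\text{where}\quad \Sigma=\sum_v\Bigl(\frac1{\mu(v)}-\frac13\Bigr)\ge0 .
\]
The weights of the eight reduced cores add up to at most $6n$. We shall show that each exceeds $39/2$.

A coloured spider is \emph{split} if its side vertices are joined to different rim edges, and \emph{unsplit} otherwise. A side vertex is \emph{bent} if its tip and its rim edge have a common white end, and \emph{straight} otherwise. Equivalently, a side vertex $j$ in a $k$-face is bent when it lies on a short cycle $(j,-i,-k)$. The apex of any coloured spider lies on three short octahedral cycles, and so does every vertex of an unsplit one. By Remark~\ref{r:three}, none of these vertices lies on a fourth. In particular, the side vertices of an unsplit spider are straight.

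A \emph{token} is an unsplit coloured spider, or a straight side vertex of a split one. Every token has one rim edge. Let $T$ be the number of tokens.

Suppose that an edge $e$ receives two legs from a coloured spider $\sigma$, and that its white end is not on the external face. We call $e$ \emph{free} if the third vertex of $\sigma$ is not a bent side vertex, and no vertex has legs to both of the other two edges at the white end of $e$.

\begin{lemma}\label{l:token}
\leavevmode
\begin{enumerate}
\item $\Sigma\ge T/2$. The inequality is strict if two tokens have the same rim edge.
\item If there is a free edge, the inequality is strict. If its spider is unsplit, then $\Sigma\ge T/2+5/6$.
\item Every spider in a coherent face provides a token. Every rim edge with two legs from its coloured face is the rim edge of a token.
\item The three spokes at a white triple vertex are tips of three different spiders, each of which provides a token. Such a spoke is free if its spider is unsplit.
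\end{enumerate}
\end{lemma}

\begin{proof}
(a) For an unsplit spider, each of its two tips and its rim edge lies on only two short octahedral cycles. For a straight side vertex of a split spider, the vertex itself, its tip and its rim edge each lie on at most two. So every token gives three vertices, each contributing at least $1/6$ to $\Sigma$. These vertices are distinct, except that two tokens may have the same rim edge. That edge then lies on only one short octahedral cycle, and contributes $2/3$.

(b) Let $\tau$ be the triangle formed by $e$ and two vertices of $\sigma$, and rename the colours so that it is labelled $(-i,j,k)$. Suppose that $\tau$ lies in one of the eight cores having its type. Some vertex of $\tau$ is not on the external face of that core, so its neighbours labelled $i$, $-j$ or $-k$ lie on short cycles $(i,-j,-k)$. If this vertex is $e$, then the other two edges at its white end have a common neighbour $i$. Otherwise the third vertex of $\sigma$ is bent. Both are excluded.

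So $\tau$ does not count towards $\mu$ at any of its vertices. If $\sigma$ is split, its apex contributes at least a further $1/6$. If $\sigma$ is unsplit, then $\mu(e)=1$ and two vertices of $\sigma$ have $\mu\le2$. This adds at least $\frac12+\frac13$.

(c) If both side vertices are bent, their rim edges are traversed in opposite directions. This cannot happen in a coherent face. Next, at most one of two legs at a rim edge from the same face comes from a bent vertex, because the tip of such a vertex is the next edge at the white end.

(d) No rim edge meets a triple vertex, so the side vertices adjacent to the three spokes are straight. A vertex with legs to two of the spokes would be an apex on four short octahedral cycles. So there is no such vertex, and the claims follow.
\end{proof}

\begin{proposition}\label{p:weight}
The weight of $R$ is greater than $39/2$.
\end{proposition}

\begin{proof}
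If $I=0$, all coloured faces are coherent and $T\ge s_1=p+u$. If $I\ge1$, then $T\ge3$. The weight is at least $3(p+u)+u+T/2$. This is at least $41/2$ if $p+u\ge6$, and also if $u\ge4$. By Proposition~\ref{p:small}, it remains to consider $(p,u)=(3,2)$ and $(2,3)$. In both cases $\Delta\le0$ by \eqref{e:2}.

We first make an observation about an empty hole. Take a white vertex on it. Let $c$ be the spoke at this vertex, let $\sigma$ be the spider with tip $c$, and let $x,x'$ be the two edges of the hole at this vertex, with $x$ on the face containing $\sigma$. Both legs at $x'$ come from the other coloured face, and hence from straight side vertices. So either two tokens share the rim edge $x'$, or $x'$ is the rim edge of an unsplit spider $\sigma'$.

\smallskip
\emph{Case 1: $I=0$.} Here $T\ge5$. If $u=3$, the weight is at least $18+5/2$. If $u=2$, it is at least $17+5/2$, and we need strictness. Since $s_1=5$, Lemma~\ref{l:ring} gives $f\ge2$, so $D\ge1$. As $\Delta\le0$, some hole has $d<0$ and so contains both of the spiders that lie in holes. Another hole is therefore empty, and we apply the observation.

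If two tokens share $x'$, we are done by Lemma~\ref{l:token}(a). Otherwise $x'$ is free, unless the side vertex of $\sigma$ adjacent to $c$ is bent. In that case the other side vertex of $\sigma$ is straight, by coherence. No vertex has legs to both $x$ and $x'$, so $c$ is free. Either way Lemma~\ref{l:token}(b) applies.

\smallskip
\emph{Case 2: $I\ge1$ and $(p,u)=(2,3)$.} The three tokens at a white triple vertex give weight at least $18+3/2$, and again we need strictness. By Lemma~\ref{l:p3} one hole contains two spiders. Then $s_0=2$ and $f\ge2$, so another hole is empty. If two tokens share $x'$, we are done. Otherwise $\sigma'$ is either a fourth token or one of the three. In the latter case it has a free edge by Lemma~\ref{l:token}(d).

\smallskip
\emph{Case 3: $I\ge1$ and $(p,u)=(3,2)$.} Now $s_0\le1$, so every internal face has $d\ge0$, and hence $d=0$. Thus $\lambda=2$ and $f=1+I$, and the empty holes are beads. If $s_0=0$, there are three such holes. Their six edges give six tokens by Lemma~\ref{l:token}(c), and the weight is at least $17+3$.

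Let $s_0=1$. Then one hole is a bead and the other is a hexagon containing one spider. The edges of colour $k$ on the external face receive equally many legs from vertices $i$ and from vertices $j$, since each kind is missing $p$ times. As $\lambda=2$, we may assume that those of colours $2$ and $3$ receive no legs. For $k=2,3$, the lift of $(i,j,-k)$ through any spider therefore has no end, and so is a triangle.

Hence the spiders in $2$-faces and $3$-faces are unsplit, and the spider in the hexagon has legs on at most four of its edges. The other two edges of the hexagon and the two edges of the bead give four tokens. The spoke of colour $1$ at the white triple vertex is a tip of a spider in a $2$-face or a $3$-face, so it is free. The weight is at least $17+2+5/6>39/2$.
\end{proof}

By Proposition~\ref{p:weight}, $6n>8\cdot\frac{39}{2}=156$, so $n>26$. The fold number is even by \cite{AR}, so $n\ge28$. This proves Theorem~\ref{t:main}. \qed

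\end{document}
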